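\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}

\begin{document}

\title{Billiards with totally positive reflection laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all limits of nearest neighbor chains with memory that have thin boundary layers and the uniform--Gaussian stationary distribution. They are the billiards in the unit interval whose reflection laws preserve the Rayleigh distribution and are totally positive. We give a necessary and sufficient condition for such a billiard to have only one stationary distribution. If jumps of length two are allowed, every law preserving the Rayleigh distribution arises. We also list explicitly the limits of noisy layers of arbitrary thickness with rates proportional to the speed, a case left open by Barnes, Burdzy and Gauthier.
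\end{abstract}
\maketitle

\section{Introduction}
\noindent
Consider a particle that travels in $[0,1]$ with constant velocity and receives a new, random speed whenever it hits an endpoint. In thermal equilibrium its position $X$ and velocity $L$ should have the distribution
\[
\pi_*=\mathcal U(0,1)\times\mathcal N(0,1),
\]
the product of the uniform and standard normal distributions.

Barnes, Burdzy and Gauthier \cite[Thm.~1.5]{BBG} found a family of reflection laws, indexed by finite probability vectors, for which $(X,L)$ exists for all times and has $\pi_*$ as its only stationary distribution. Their billiards are limits of nearest neighbor chains whose velocity is reversed in thin boundary layers. The family comes from ``noiseless'' layers, where the particle jumps only in the direction of its velocity. Noisy layers were analyzed in \cite{BBG} when they have two sites, and the limits of thicker ones were left open \cite[Remark~1.7]{BBG}.

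We will determine all reflection laws that this mechanism can produce and decide for which of them $\pi_*$ is the only stationary distribution.

\subsection{Main result}

\begin{definition}
A \emph{reflection law} is a Markov kernel $K(r,ds)$ on $(0,\infty)$. In the \emph{billiard with reflection laws $K^-,K^+$}, the position $X$ moves in $[0,1]$ with a non-zero, right continuous velocity $L$, which changes only at the endpoints. A particle that arrives at $0$ (resp.\ $1$) with speed $r$ leaves at once with a speed drawn from $K^-(r,\cdot)$ (resp.\ $K^+(r,\cdot)$). The process is defined until the reflection times accumulate. For a distribution to be called stationary, this must not happen in finite time.
\end{definition}

Let $\rho(dr)=re^{-r^2/2}dr$ be the Rayleigh distribution and let $\mu_K(dr,ds)=\rho(dr)K(r,ds)$.

\begin{definition}
A reflection law $K$ is \emph{monotone} if $r\mapsto K(r,(s,\infty))$ is non-decreasing for every $s$. It is \emph{balanced} if $\rho K=\rho$, and \emph{reciprocal} if $\mu_K$ is symmetric. A balanced law is \emph{totally positive} if
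\begin{equation}\label{TP}
\det\big[\mu_K(I_a\times J_b)\big]_{a,b=1}^k\geq0
\end{equation}
for all $k$ and all intervals $I_1<\dots<I_k$ and $J_1<\dots<J_k$. A number $r>0$ is a \emph{barrier} of a balanced law $K$ if $\mu_K((0,r)\times(r,\infty))=0$.
\end{definition}

We write $\ell_\pm=\max(\pm\ell,0)$.

\begin{definition}\label{def:layer}
A \emph{layer} $\Lambda$ consists of sites $0,\dots,N$, real numbers $\beta_0,\dots,\beta_N$ and continuous rates $q_{ij}:\R\to[0,\infty)$, $i\neq j$, such that the functions
\[
\Out_j(\ell)=\sum_{i\ne j}q_{ji}(\ell)+\ell_+\bone_{j=N},\qquad
\In_j(\ell)=\sum_{i\ne j}q_{ij}(\ell)+\ell_-\bone_{j=N}
\]
satisfy
\begin{equation}\label{balance}
\Out_j(\ell)-\In_j(\ell)=\beta_j\ell,\qquad 0\le j\le N,\ \ell\in\R.
\end{equation}
In the \emph{layer process} $(Y,L)$ we have $dL=\beta_Y\,dt$, and $Y$ jumps from $i$ to $j$ at rate $q_{ij}(L)$ and exits from $N$ at rate $L_+$. The distribution of $L$ at the exit time, for the process started from $(N,-r)$, is denoted by $K_\Lambda(r,\cdot)$.

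The layer has \emph{range $d$} if $q_{ij}=0$ for $|i-j|>d$. It is \emph{reversible} if $q_{ij}(\ell)=q_{ji}(-\ell)$ for all $i,j,\ell$, and \emph{repulsive} if all $\beta_j$ are positive.
\end{definition}

An \emph{approximating sequence} consists of stationary processes $(X_n/n,L_n)$, where $X_n$ lives on $\{0,\dots,n\}$, is reflected by a layer of thickness $o(n)$ at each end, and elsewhere steps in the direction of $L_n$ at rate $n|L_n|$. Condition \eqref{balance} says exactly that the uniform--Gaussian distribution is stationary. The details and the mode of convergence are given in Section \ref{sec:discrete}.

\begin{theorem}\label{main}
Consider the billiard with reflection laws $K^-$ and $K^+$.
\begin{enumerate}[label=(\roman*)]
\item The distribution $\pi_*$ is stationary if and only if both laws are balanced.
\item Suppose that both laws are balanced and monotone. Then the billiard exists for all times from every initial state, and $\pi_*$ is its unique stationary distribution if and only if $K^-$ and $K^+$ have no common barrier. Every totally positive law is monotone after a modification on a null set.
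\item Suppose that both laws are balanced and start the billiard from $\pi_*$. It is the limit of an approximating sequence
\begin{enumerate}[label=(\alph*)]
\item with layers of range one if and only if both laws are totally positive;
\item with reversible layers of range one if and only if both laws are totally positive and reciprocal;
\item with layers of range two in all cases.
\end{enumerate}
The layers can always be chosen repulsive.
\item Every approximating sequence with layers of range one has a subsequence converging to a billiard with totally positive reflection laws.
\end{enumerate}
\end{theorem}

Let $u_j=\beta_0+\dots+\beta_j$. Summing \eqref{balance}, we see that $u_N=1$ and that the repulsive layers of range one are given by
\begin{equation}\label{rates}
q_{j,j+1}(\ell)=u_j\ell_++b_j(\ell),\qquad q_{j+1,j}(\ell)=u_j\ell_-+b_j(\ell),\qquad 0\le j<N,
\end{equation}
with an arbitrary continuous \emph{noise} $b_j(\ell)\ge0$. We call such a layer \emph{linear} if $b_j(\ell)=b_j|\ell|$ for some constants $b_j\geq0$. The layers analyzed in \cite{BBG} are the linear ones with $N=1$ or with all $b_j=0$. Our second theorem lists the limits of all linear layers.

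Let $\kappa$ be any Borel measure on $(0,\infty)$, with infinite values and infinite atoms allowed. For $p>0$, let $y_p:(0,\infty)\to[0,1]$ be the unique Borel solution (see Lemma \ref{lem:kappa}) of
\begin{equation}\label{riccati}
y_p(h)=\int_h^\infty e^{-(1+2p)(t-h)-\kappa((h,t))}\big(1+p+p\,y_p(t)^2\big)\,dt,
\end{equation}
and let
\begin{equation}\label{phi}
\varphi_p(h)=\Big(1-\frac{p\,y_p(h)}{1+p}\Big)\exp\Big(-p\int_0^h(1-y_p(t))\,dt\Big).
\end{equation}

\begin{theorem}\label{linear}
\begin{enumerate}[label=(\roman*)]
\item For every $\kappa$ there is a totally positive reciprocal law $K_\kappa$, unique up to a null set, such that for all $p,p'>0$,
\begin{equation}\label{laplace}
\iint e^{-(pr^2+p's^2)/2}\mu_{K_\kappa}(dr,ds)=\int_0^\infty e^{-h}\varphi_p(h)\varphi_{p'}(h)\,dh.
\end{equation}
\item The limits of approximating sequences with linear layers are exactly the billiards started from $\pi_*$ with reflection laws of the form $K_{\kappa^-},K_{\kappa^+}$.
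\item A number $r$ is a barrier of $K_\kappa$ if and only if $\kappa(I)=\infty$ for every non-empty open interval $I\subset(0,r^2/2)$.
\end{enumerate}
\end{theorem}

Thus, for the monotone versions of $K_{\kappa^\pm}$, uniqueness of the stationary distribution fails only if both measures are infinite on all open intervals in some neighborhood of $0$.

\begin{example}
(i) Measures consisting of finitely many infinite atoms correspond to noiseless layers (Proposition \ref{prop:linear}). Their laws include those of \cite[Thm.~1.5]{BBG}. They are weakly continuous in $r$, hence monotone without any modification, and they have no barriers. So that theorem is a special case of Theorem \ref{main}.

(ii) Let $\kappa(dh)=c\,dh$ with $0<c<\infty$. Then $y_p$ is constant, $\theta_p=p(1-y_p)$ is the positive root of $\theta^2+(1+c)\theta=cp$, and \eqref{laplace} equals
\[
\frac{(1+\theta_p)(1+\theta_{p'})}{(1+p)(1+p')(1+\theta_p+\theta_{p'})}.
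\]
This is a random limit of thick noisy layers, as anticipated in \cite[Remark~1.7]{BBG}.

(iii) Let $\kappa$ consist of infinite atoms at $\delta,2\delta,\dots$, and let $\alpha=1-e^{-\delta}$. In the approximating noiseless layers, the site $N-k>0$ has weight $\alpha(1-\alpha)^k$, and the energy gained on the way out from it is a sum of $k+1$ exponential variables with mean $\alpha$. Proposition \ref{prop:repulsive} then gives
\[
K_\kappa(r,ds)=\frac s\alpha\exp\Big(-\frac{s^2+(1-\alpha)r^2}{2\alpha}\Big)I_0\Big(\frac{\sqrt{1-\alpha}\,rs}{\alpha}\Big)ds,
\]
where $I_0$ is the modified Bessel function. This is the Cercignani--Lampis law \cite{CL} for the normal velocity of a gas molecule.

(iv) Maxwell's law $K(r,\cdot)=(1-\alpha)\delta_r+\alpha\rho$, $0<\alpha<1$, is monotone and reciprocal. For intervals $I_1<I_2<I_3$, the determinant \eqref{TP} with rows $I_1,I_2$ and columns $I_2,I_3$ equals $-\alpha(1-\alpha)\rho(I_1)\rho(I_2)\rho(I_3)$. So this law arises from layers of range two but not from layers of range one.

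(v) The law that resamples the speed from $\rho$ within $(0,1)$ or within $[1,\infty)$, whichever contains the incoming speed, is totally positive and reciprocal. Its only barrier is $1$, so it does not arise from linear layers.
\end{example}

\begin{remark}
Some regularity is needed in Theorem \ref{main} (ii), because setting $K^\pm(1,\cdot)=\delta_1$ creates a periodic orbit without changing $\mu_{K^\pm}$. We do not claim that $K_\kappa$ determines $\kappa$. We also do not treat the related question about diffusions with vanishing diffusivity raised in \cite[Sect.~1.3]{BBG}.
\end{remark}

\subsection{Proof strategy}
In a layer of range one, position and velocity move in a planar strip, and the entrances and exits lie along one of its sides. This forces total positivity. In the other direction, a thick noiseless layer is almost elastic, and the depth at which the particle turns records its energy. A burst of noise at that moment can average the energy over any interval. Factoring totally positive matrices into bidiagonal ones, we show that compositions of such averages approximate every totally positive law. With jumps of length two, odd and even sites serve as two lanes, so energies can also be permuted.

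For linear layers, the Laplace transform of the exit energy leads to a Riccati equation. Its integral form \eqref{riccati} is a contraction, uniformly in the layer, and the space of parameters $\kappa$ is compact.

\subsection{Related results}
The approximating processes were introduced in \cite{BW}, as discrete versions of the diffusions with inert drift of \cite{BBCH}. Their use for billiards is due to \cite{BBG}, which also treats some noiseless layers of growing thickness. The layers in \cite{BBG} are always repulsive.

Part (i) of Theorem \ref{main} is essentially classical in kinetic theory; see \cite{CL,CF}. Invariant densities and convergence to them have been studied for partly diffuse boundary operators in \cite{MS,LMR}. Part (ii) needs no diffuse component and covers singular stationary distributions. Its proof is close to the study of iterates of stochastically monotone copulas in \cite{SS}. The main new results are parts (iii)--(iv) and Theorem \ref{linear}. They are similar in spirit to the descriptions in \cite{ABS,Ru} of the reflection laws produced by rough walls, although the mechanisms and the answers differ.

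The link between total positivity and intersecting paths goes back to Karlin and McGregor \cite{KM}. We use Fomin's extension \cite{Fo}. The factorization of matrices is due to Whitney \cite{Wh} and Loewner \cite{Lo}, and it was applied to finite birth and death chains by Frydman and Singer \cite{FS}. Here each factor has to preserve a prescribed measure, and we arrange this through quantile transformations. The correspondence between compositions of quantile couplings and products of averaging kernels appears in \cite{BJ}. The two parts of Lemma \ref{lem:compact} are essentially known \cite{DM,SS}.

\subsection{Organization of the paper}
Section \ref{sec:discrete} defines the approximating processes. Section \ref{sec:conv} collects the statements of the intermediate results, and Section \ref{sec:proofs} contains all proofs.

\section{Discrete approximations}\label{sec:discrete}

\subsection{Markov chains with memory}
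Fix real numbers $v_j$ and continuous functions $a_{ij}:\R\to[0,\infty)$, for $i\neq j$ in $\mathcal D_n=\{0,\dots,n\}$. Let $X_n$ jump from $i$ to $j$ at rate $a_{ij}(L_n)$, where $dL_n=v_{X_n}dt$. There is no explosion because $L_n$ is Lipschitz.

\begin{theorem}[{\cite[Thm.~2.1 and Cor.~2.3]{BW}}]\label{thm:BW}
The distribution $\mathcal U(\mathcal D_n)\times\mathcal N(0,1)$ is stationary for $(X_n,L_n)$ if and only if $\sum_{i\neq j}(a_{ji}(\ell)-a_{ij}(\ell))=v_j\ell$ for all $j$ and $\ell$.
\end{theorem}

Irreducibility is assumed in \cite{BW} for the sake of uniqueness. It is not used in the proof of this statement.

\subsection{Approximating processes}
Take layers $\Lambda^-$ and $\Lambda^+$ with $N^-+N^++2\le n$. For sites $i,j$ of the respective layer, let
\[
v_j=n\beta^-_j,\quad a_{ij}(\ell)=nq^-_{ij}(\ell),\qquad
v_{n-j}=-n\beta_j^+,\quad a_{n-i,n-j}(\ell)=nq^+_{ij}(-\ell).
\]
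For $N^-\le j<n-N^+$, let $a_{j,j+1}(\ell)=n\ell_+$ and $a_{j+1,j}(\ell)=n\ell_-$. All other $v_j$ and $a_{ij}$ are zero. The condition in Theorem \ref{thm:BW} reduces to \eqref{balance}, and we start $(X_n,L_n)$ from $\mathcal U(\mathcal D_n)\times\mathcal N(0,1)$.

In an approximating sequence the layers $\Lambda_n^\pm$ depend on $n$ and $N_n^\pm/n\to0$. The sequence \emph{converges} to $(X,L)$ if $(X_n/n,L_n)\to(X,L)$ in distribution on every interval $[0,T]$, with the uniform norm for the first coordinate and convergence in Lebesgue measure for the second.

\subsection{Reflection laws as operators}
A balanced law acts as a contraction of $L^2(\rho)$ by $Kf(r)=\int K(r,ds)f(s)$. It is reciprocal if and only if $K=K^*$. We write $K_n\to K$ for strong operator convergence. On contractions this convergence is metrizable and respects products. It follows from total variation convergence of $\mu_{K_n}$ to $\mu_K$, and it implies their weak convergence.

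The map $r\mapsto e^{-r^2/2}$ identifies $L^2(\rho)$ with $L^2(0,1)$. It reverses the order of both rows and columns in \eqref{TP}, so it preserves total positivity. For a partition $\mathcal P$ of $(0,1)$ into finitely many intervals, the \emph{averaging operator} $E_{\mathcal P}$ replaces a function by its mean on each interval. We write $E_m$ when the intervals are the cells $C_j=(j/m,(j+1)/m)$, $0\le j<m$. The \emph{flip} of $(a,b)\subset(0,1)$ is the deterministic kernel that sends $u\in(a,b)$ to $a+b-u$ and fixes all other points.

\section{Convergence of approximations}\label{sec:conv}

\subsection{A single layer}

\begin{proposition}\label{prop:layer}
For any layer and a.e.\ $r$, the layer process started from $(N,-r)$ exits in finite time, a.s. The law $K_\Lambda$ is balanced. It is reciprocal if $\Lambda$ is reversible.
\end{proposition}

For the exceptional $r$ we set $K_\Lambda(r,\cdot)=\rho$.

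\begin{proposition}\label{prop:TP}
If $\Lambda$ has range one then $K_\Lambda$ is totally positive.
\end{proposition}

Let $H_j$ be the distribution of the exit velocity of the layer process started from $(j,0)$. Let $\widehat H_j$ be the same distribution for the layer with the same $\beta_j$'s and the rates $\widehat q_{ij}(\ell)=q_{ji}(-\ell)$.

\begin{proposition}\label{prop:repulsive}
If $\Lambda$ is repulsive then $\mu_{K_\Lambda}=\sum_j\beta_j\,\widehat H_j\times H_j$. In particular, $H_j$ and $\widehat H_j$ have total mass one and $\sum_j\beta_jH_j=\rho$.
\end{proposition}

\subsection{Limits of general layers}

\begin{lemma}\label{lem:compact}
(i) A totally positive law agrees a.e.\ with a monotone law.

(ii) Every sequence of totally positive laws has a subsequence converging to a totally positive law.
\end{lemma}

\begin{proposition}\label{prop:factor}
Every totally positive law is a limit of finite products of averaging operators. If it is reciprocal then it is a limit of operators $S^*S$, where $S$ is such a product.
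\end{proposition}

\begin{proposition}\label{prop:build}
Let $S$ be a finite product of averaging operators. Then $S$ is a limit of laws of repulsive layers of range one, and $S^*S$ is a limit of laws of reversible repulsive layers of range one. A finite product of averaging operators and flips is a limit of laws of repulsive layers of range two.
\end{proposition}

\subsection{Limits of linear layers}
We write $\kappa_n\to\kappa$ if $\kappa_n((h,t))\to\kappa((h,t))$ in $[0,\infty]$ for a.e.\ pair $h<t$.

\begin{lemma}\label{lem:kappa}
(i) Equation \eqref{riccati} has a unique Borel solution with values in $[0,1]$. If $\kappa_n\to\kappa$ then, for every $p$, the corresponding functions \eqref{phi} converge a.e.

(ii) Every sequence of measures has a convergent subsequence, and every measure is a limit of finitely supported ones.
\end{lemma}

\begin{proposition}\label{prop:linear}
The law of a linear layer satisfies \eqref{laplace} with
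\begin{equation}\label{kappa}
\kappa=\sum_{j=0}^{N-1}\log\Big(1+\frac{u_j}{b_j}\Big)\,\delta_{-\log u_j},
\end{equation}
where an atom is infinite if $b_j=0$.
\end{proposition}

Every finitely supported measure on $(0,\infty)$ has the form \eqref{kappa}.

\subsection{Convergence to the billiard process}

\begin{proposition}\label{prop:stat}
If $\pi$ is stationary for the billiard then there are measures $\nu_0,\nu_1$ on $(0,\infty)$, finite on bounded sets, such that $\nu_0K^+=\nu_1$, $\nu_1K^-=\nu_0$ and
\begin{equation}\label{pi}
\int f\,d\pi=\int\!\!\int_0^1f(x,r)\,dx\,\frac{\nu_0(dr)}r+\int\!\!\int_0^1f(x,-r)\,dx\,\frac{\nu_1(dr)}r.
\end{equation}
Conversely, a probability measure of this form with finite $\nu_0,\nu_1$ is stationary.
\end{proposition}

\begin{proposition}\label{prop:conv}
If the layers of an approximating sequence satisfy $K_{\Lambda_n^\pm}\to K^\pm$ then the sequence converges to the billiard with laws $K^-,K^+$ started from $\pi_*$.
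\end{proposition}

\section{Proofs}\label{sec:proofs}

\begin{remark}\label{tools}
We quote three results. A matrix is called totally positive if all its minors are non-negative.

(i) (\cite{Fo}.) Consider a finite Markov chain, possibly killed, with non-absorbing states $x_1,\dots,x_k$ and absorbing states $z_1,\dots,z_k$. Suppose that, whenever $a<a'$ and $b>b'$, every possible path from $x_a$ to $z_b$ shares a state with every possible path from $x_{a'}$ to $z_{b'}$. Then $\det[\P_{x_a}(\text{absorption at }z_b)]\ge0$.

(ii) (\cite{Wh,Lo}.) An invertible totally positive matrix is a product of non-negative upper or lower bidiagonal matrices with positive diagonals.

(iii) (\cite{Cr}.) An invertible totally positive matrix is the product of a lower unitriangular, a diagonal and an upper unitriangular matrix, all totally positive. This factorization is unique. So if the matrix is symmetric, it equals $CC^{\mathsf T}$ with $C$ invertible and totally positive.
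\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Use $\Lambda$ as the left layer of a stationary process $(X_n,L_n)$, and let $K$ be the exit kernel, which may a priori be defective. The expected number of entrances to the layer during $(0,t]$ with speed in $B$ is $ct\rho(B)$, where $c=n/((n+1)\sqrt{2\pi})$. The same holds for exits. Every exit, except possibly the first, ends a visit that began in $(0,t]$. By the strong Markov property,
\[
ct\rho(B)\le 1+ct\,(\rho K)(B).
\]
Letting $t\to\infty$ gives $\rho\le\rho K$. Since $\rho K$ has mass at most one, $\rho K=\rho$ and $K(r,\cdot)$ has mass one for a.e.\ $r$.

Now let the entrance speed $r$ have distribution $\rho$. A path through the layer is described by $r$, its sites $j_0=N,j_1,\dots,j_k=N$ and its holding times $t_0,\dots,t_k$. Let $\ell_i$ be the velocity at the $i$-th jump and let $s=-r+\sum_i\beta_{j_i}t_i$ be the exit velocity. On $\{r>0,s>0\}$, the density of the path with respect to $dr\,dt_0\cdots dt_k$ is
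\[
rs\,\exp\Big(-\frac{r^2}2-\int\Out_Y(L)\,dt\Big)\prod_{i=1}^kq_{j_{i-1}j_i}(\ell_i).
\]
By \eqref{balance}, $\int(\Out_Y(L)-\In_Y(L))\,dt=\int L\,dL=(s^2-r^2)/2$. So the exponent also equals $-s^2/2-\int\In_Y(L)\,dt$. In a reversible layer $\In_j(\ell)=\Out_j(-\ell)$, so the density does not change when we reverse time and change the sign of $L$. This operation exchanges $r$ and $s$ and preserves Lebesgue measure. Hence $\mu_K$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TP}]
Let $(Y^\eps,L^\eps)$ be the chain on $\{0,\dots,N\}\times\eps\mathbb Z$ in which $Y^\eps$ jumps and exits as in Definition \ref{def:layer}, while at site $j$ the velocity jumps by $\eps\operatorname{sgn}\beta_j$ at rate $|\beta_j|/\eps$. Kill the chain when $|L^\eps|>1/\eps$, and regard exit with velocity $s$ as absorption in a state $z(s)$. Start from $(N,-\eps\lceil r/\eps\rceil)$, where $r$ has distribution $\rho$. Let $\mu^\eps$ be the resulting, possibly defective, joint law of the entrance and exit speeds.

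If $0<r<r'$ and $0<s'<s$, the points $(N,-r')$, $(N,-r)$, $(N,s')$, $(N,s)$ lie in this order on one side of a rectangular grid. The chain moves along the edges of the grid, so every path from $(N,-r)$ to $z(s)$ meets every path from $(N,-r')$ to $z(s')$. By Remark \ref{tools} (i), the matrix of absorption probabilities, with rows and columns ordered by speed, is totally positive. By multilinearity of determinants, $\mu^\eps$ satisfies \eqref{TP}.

Couple $Y^\eps$ with the layer process $Y$ started from $(N,-r)$, so that they make each jump or exit together at the minimum of their two rates. The process $L^\eps(t)-L^\eps(0)-\int_0^t\beta_{Y^\eps}$ is a martingale with variance $O(\eps t)$. By Doob's inequality, $L^\eps-L\to0$ uniformly in probability, up to a fixed time $T$ or the first disagreement of $Y^\eps$ and $Y$. The rates are uniformly continuous on compact sets, so the probability of a disagreement or killing before $T$ tends to $0$. The exit time of $Y$ is finite a.s., so $\mu^\eps\to\mu_{K_\Lambda}$ weakly. The marginals of the limit have no atoms, and therefore \eqref{TP} passes to the limit.
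\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repulsive}]
Since $L$ increases strictly, we can use it as the time parameter. Then $Y$ is a killed chain with generator $Q(\ell)$, where $Q(\ell)_{ij}=q_{ij}(\ell)/\beta_i$ and $Q(\ell)_{jj}=-\Out_j(\ell)/\beta_j$. Let $P_{\ell,\ell'}$ be its transition matrices, and define $\widehat Q$ and $\widehat P$ in the same way from $\widehat q$. With $D=\operatorname{diag}(\beta_j)$, condition \eqref{balance} gives
\[
DQ(-r)=(\widehat Q(r)+rI)^{\mathsf T}D .
\]
Hence $DP_{-r,0}$ and $e^{r^2/2}\widehat P_{0,r}^{\mathsf T}D$ both solve $Z'=(\widehat Q(r)+rI)^{\mathsf T}Z$, $Z(0)=D$, and so they are equal. Their $(N,j)$ entries give
\[
\rho(dr)\,P_{-r,0}(N,j)=\beta_j\widehat P_{0,r}(j,N)\frac{r\,dr}{\beta_N}=\beta_j\widehat H_j(dr).
\]
There is no exit while $L<0$, so the formula follows from the Markov property at $L=0$. The remaining claims follow from Proposition \ref{prop:layer} and $\sum_j\beta_j=1$.
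\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
(i) Apply \eqref{TP} with $k=2$, $J_1=(0,s]$ and $J_2=(s,\infty)$. It shows that the $\rho$-average of $K(\cdot,J_2)$ over $I_1$ is at most its average over $I_2$. By Lebesgue differentiation, there is a set $A$ of full measure on which $K(\cdot,(s,\infty))$ is non-decreasing for all rational $s$. Replace $K(r,\cdot)$ by the weak limit of $K(r',\cdot)$ as $r'\uparrow r$ in $A$. This is a probability measure on $(0,\infty)$, because it lies stochastically between two such measures. The new law is monotone and differs from $K$ at no more than countably many points of $A$.

(ii) Along a subsequence, $\mu_{K_n}$ converges weakly to a measure with marginals $\rho$, which we disintegrate as $\mu_K$. Measures of rectangles converge, so $K$ is totally positive. Let $f=\bone_{(s,\infty)}$. By (i) and Helly's theorem, the functions $K_nf$ are relatively compact in $L^2(\rho)$. Every limit point has the same integrals over intervals as $Kf$, so $K_nf\to Kf$. Such functions $f$ span a dense subspace.
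\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
We work on $(0,1)$. Let $M$ be a non-negative $m\times m$ matrix with total sum one and positive row and column sums. Divide $(0,1)$ into consecutive intervals $I_a$ whose lengths are the row sums, and into consecutive intervals $J_b$ whose lengths are the column sums. Let $T_M$ be the operator with density $M_{ab}/(|I_a||J_b|)$ on $I_a\times J_b$. It depends continuously on $M$.

If $K$ is totally positive then $E_mKE_m\to K$, and $E_mKE_m=T_M$ for the totally positive matrix $M_{ab}=\mu_K(C_a\times C_b)$. This matrix is symmetric if $K$ is reciprocal. So it suffices to approximate $T_M$.

We may assume that $M$ is invertible, by the following argument of Whitney. The matrix $\Gamma=[\eps^{(a-b)^2}]$, $0<\eps<1$, has strictly positive minors and tends to the identity as $\eps\to0$. If $M$ has rank $d<m$ then, by the Cauchy--Binet formula, $\Gamma M\Gamma$ has rank $d$ and all its minors of order at most $d$ are positive. Adding $\eps$ to its top left entry preserves total positivity and raises the rank. Both steps preserve symmetry. We repeat them and then normalize the total sum.

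Write $M=A_1\cdots A_k$ as in Remark \ref{tools} (ii), and define a Markov chain by
\[
\P(Z_0=z_0,\dots,Z_k=z_k)=\prod_{i=1}^kA_i(z_{i-1},z_i).
\]
The pair $(Z_0,Z_k)$ has distribution $M$. Let $\mathcal P_i$ be the partition into consecutive intervals $I^i_a$ of lengths $\P(Z_i=a)>0$. Since $A_i$ is bidiagonal, the support of $(Z_{i-1},Z_i)$ is totally ordered in the coordinatewise order. So this pair is the quantile coupling of its marginals, that is,
\[
\P(Z_{i-1}=a,Z_i=b)=|I_a^{i-1}\cap I_b^i|.
\]
In other words, a uniform point of $I_a^{i-1}$ lies in $I^i_b$ with probability $\P(Z_i=b\mid Z_{i-1}=a)$. It follows that $T_M=E_{\mathcal P_0}E_{\mathcal P_1}\cdots E_{\mathcal P_k}$.

If $M$ is symmetric, Remark \ref{tools} (ii)--(iii) gives a factorization $M=A_1\cdots A_kA_k^{\mathsf T}\cdots A_1^{\mathsf T}$. The law of the corresponding chain $Z_0,\dots,Z_{2k}$ is invariant under time reversal, so $\mathcal P_{2k-i}=\mathcal P_i$. Averaging operators are orthogonal projections, hence $T_M=S^*S$ with $S=E_{\mathcal P_k}\cdots E_{\mathcal P_0}$.
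\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:build}]
\emph{Step 1.} Consider the layer \eqref{rates} with $N=m-1$, $\beta_j=1/m$ and no noise. Identify the site $j$ with the cell $C_j$. A doubly stochastic matrix indexed by the sites acts on $L^2(0,1)$ through cell averages, as a contraction. Let $B_mf$ equal $\int f(e^{-s^2/2})H_j(ds)$ on $C_j$. By Proposition \ref{prop:repulsive}, $B_m$ is a contraction.

Under $H_j$, the energy $s^2/2$ is a sum of independent exponential variables with means $1/(j+1),\dots,1/m$. If $j/m\to u\in(0,1)$, its mean tends to $-\log u$ and its variance to $0$. Testing on continuous functions, we get $B_m\to I$. Also $B_m^*\to I$, since $\|B_m^*f-f\|^2\le2\|f\|^2-2\langle f,B_mf\rangle$.

\emph{Step 2.} Fix $m$. Let $G_1,\dots,G_k$ be generator matrices on the sites whose column sums, as well as row sums, are zero. Let $S_m=e^{G_1}\cdots e^{G_k}$. Choose continuous probability densities $\chi_a$ supported in $((a-1)/k,a/k)$, and add
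\begin{equation}\label{burst}
\frac1{m\delta}\sum_{a=1}^k\chi_a(\ell/\delta)\,G_a(i,j)
\end{equation}
to the rate $q_{ij}(\ell)$. This preserves \eqref{balance}. While $L$ runs through $(0,\delta)$, the added jumps have transition matrix $S_m$, and the probability of any other jump or of an exit is $O(\delta^2)$. So the new exit law from $(j,0)$ tends to $\sum_iS_m(j,i)H_i$ in total variation as $\delta\to0$. The laws $\widehat H_j$ are unaffected. By Proposition \ref{prop:repulsive}, the reflection law converges to $B_m^*S_mB_m$.

If the $G_a$ are symmetric and we replace $\ell$ by $|\ell|$ in \eqref{burst}, the layer is reversible. Its law then converges to $B_m^*S_m^*S_mB_m$.

\emph{Step 3.} By Steps 1 and 2, it remains to obtain each averaging operator as a limit of $e^G$, as $m\to\infty$, with $G$ symmetric and of range one, and each flip as such a limit with $G$ of range two and with zero column sums.

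Given $\mathcal P$, round its endpoints to multiples of $1/m$ to get a partition $\mathcal P^m$. Let $G$ have rate one between neighboring sites in the same interval of $\mathcal P^m$. Then $e^{tG}\to E_{\mathcal P^m}$ in norm as $t\to\infty$, and $E_{\mathcal P^m}\to E_{\mathcal P}$. So we can use $t_mG$ with $t_m$ large enough.

Given $(a,b)$, label the cells contained in it by $1,\dots,w$ from left to right. Arrange them in the cycle $1,3,5,\dots,6,4,2$, which goes up through the odd labels and down through the even ones. Let $G$ move one step along the cycle at rate $w/2$ and fix the other sites. It has range two and zero column sums. The label in position $c\in\mathbb Z/w\mathbb Z$ of the cycle is $2\|c\|+O(1)$, where $\|c\|$ is the cyclic distance from $c$ to $0$. Under $e^G$ the position advances by a Poisson variable with mean $w/2$, and $\|c+w/2\|=w/2-\|c\|$. So the label $i$ moves to $w-i$, up to an error of mean size $O(\sqrt w)$. Testing on continuous functions, we see that $e^G$ converges to the flip.
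\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
(i) The right hand side of \eqref{riccati} maps the set of $[0,1]$-valued Borel functions to itself. It is a contraction in the supremum norm, with constant $2p/(1+2p)$. So there is a unique solution, and the iterates started from $0$ converge to it uniformly in $h$ and $\kappa$. If $\kappa_n\to\kappa$ then each iterate converges a.e., by induction, Fubini's theorem and dominated convergence. The same is therefore true of $y_p$ and $\varphi_p$.

(ii) Pass to a subsequence along which $\kappa_n(I)$ converges in $[0,\infty]$ for every open interval $I$ with rational endpoints. Let $O$ be the union of the intervals for which the limit is finite. On each compact subset of $O$ the masses are eventually bounded, so a further subsequence converges vaguely on $O$ to a Radon measure $\kappa$. Put $\kappa(B)=\infty$ whenever $B\not\subset O$. If $(h,t)\not\subset O$ then $\kappa_n((h,t))\to\infty=\kappa((h,t))$. If $(h,t)\subset O$ then $\kappa_n((h,t))\to\kappa((h,t))$, unless $h$ or $t$ is an endpoint of a component of $O$ or an atom of $\kappa$ in $O$. There are only countably many such points.

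Given $\kappa$, let $\kappa_n=\sum_{k=1}^{n^2}\kappa\big((\frac{k-1}n,\frac kn]\big)\delta_{k/n}$. For large $n$,
\[
\kappa((h,t-1/n))\le\kappa_n((h,t))\le\kappa((h-1/n,t)).
\]
This gives convergence if $\kappa((h,t))=\infty$. Otherwise $(h,t)$ is contained in the open set where $\kappa$ is locally finite. Convergence then holds unless $h$ is an atom in that set or an endpoint of one of its components.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Fix $p>0$ and let $f_j=\int e^{-ps^2/2}H_j(ds)$. For $L>0$, the chain $Y$ is homogeneous in the time parameter $L^2/2$. Conditioning on its first jump gives
\[
p\beta_jf_j=(u_j+b_j)(f_{j+1}-f_j)-b_{j-1}(f_j-f_{j-1}),\qquad0\le j\le N,
\]
where $f_{N+1}=1$ and $b_{-1}=b_N=0$. Adding $\beta_jf_j$ to both sides and summing, we obtain
\begin{equation}\label{flux}
(1+p)\sum_{i\le j}\beta_if_i=u_jf_{j+1}+b_j(f_{j+1}-f_j).
\end{equation}
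Let $h_j=-\log u_j$ and $h_{-1}=\infty$. Define $f(h)=f_j$ for $h\in[h_j,h_{j-1})$, and
\[
\psi(h)=(1+p)\,e^h\int_h^\infty e^{-t}f(t)\,dt,\qquad y=\frac{1+p}p\Big(1-\frac f\psi\Big).
\]
By \eqref{flux}, $\psi(h_j)=f_{j+1}+(b_j/u_j)(f_{j+1}-f_j)$. Thus $\psi(0)=1$ and, for $j<N$,
\begin{equation}\label{jump}
\psi(h_j)-f_j=\frac{u_j+b_j}{u_j}(f_{j+1}-f_j),\qquad y(h_j-)=\frac{b_j}{u_j+b_j}\,y(h_j)=e^{-\kappa(\{h_j\})}y(h_j).
\end{equation}
Between the points $h_j$, the function $f$ is constant and $\psi'=\psi-(1+p)f=-p(1-y)\psi$. Hence
\[
-y'=(1-y)(1+p-py)=1+p+py^2-(1+2p)y .
\]
We have $y=1$ on $[h_0,\infty)$. As $h$ decreases, both this equation and the jumps \eqref{jump} keep $y$ in $[0,1]$. Variation of constants now shows that $y$ solves \eqref{riccati}, so $y=y_p$. Since $\psi(h)=\exp(-p\int_0^h(1-y))$, we conclude that $f=\varphi_p$.

The layer is reversible and $\int_{h_j}^{h_{j-1}}e^{-h}dh=\beta_j$, so \eqref{laplace} follows from Proposition \ref{prop:repulsive}. We note for later use that $\varphi_p$ is non-increasing, by \eqref{jump} and $y\ge0$.
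\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Start the billiard from $\pi$. For bounded $B$, the number of departures from $0$ with speed in $B$ during $(s,t]$ is at most $1+(t-s)\sup B$. By stationarity, its mean has the form $(t-s)\nu_0(B)$. Define $\nu_1$ in the same way at $1$. The number of arrivals at $1$ with speed in $B$ differs from the number of such departures from $0$ by at most one, so these arrivals also have intensity $dt\,\nu_0(dr)$. The Markov property at the reflections gives $\nu_1=\nu_0K^+$. Similarly, $\nu_0=\nu_1K^-$.

Let $f\geq0$ vanish unless $\ell>a$, where $a>0$, and take $t>1/a$. Then $f(X(t),L(t))$ is the sum of $f(r(t-s),r)\bone_{t-s<1/r}$ over all departures from $0$, with time $s\in(0,t]$ and speed $r$. Taking expectations gives \eqref{pi} for such $f$. We let $a\downarrow0$ and treat negative velocities in the same way.

Conversely, let $(V_k)_{k\in\mathbb Z}$ be the stationary chain of signed velocities whose marginal is proportional to $\nu_0$ on positive values and to the mirror image of $\nu_1$ on negative ones. The function $1/|V_0|$ is integrable because $\pi$ is finite, and $\sum_{k\ge0}1/|V_k|=\infty$ by stationarity. The special flow over the shift, with roof function $1/|V_0|$, preserves the normalized product of the law of $(V_k)$ and Lebesgue measure under the roof \cite[Chap.~11]{CFS}. Interpret the height as the time since the last reflection. Then the flow becomes the billiard started from \eqref{pi}.
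\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
By stationarity, the time that $X_n$ spends in the layers before time $T$ has mean $T(N_n^-+N_n^++2)/(n+1)\to0$. We may condition on the event that $X_n(0)$ is outside the layers, since its probability tends to one.

Between the layers the particle moves in one direction and $L_n$ is constant. The speeds $R^n_0=|L_n(0)|,R_1^n,\dots$ of these flights form a Markov chain with alternating kernels $K_n^\pm=K_{\Lambda_n^\pm}$. For bounded $f_0,\dots,f_k$, the functions
\[
f_0K_n^\pm\big(f_1K_n^\mp(f_2\cdots)\big)
\]
are uniformly bounded and converge in $L^2(\rho)$. The law of $R_0^n$ does not depend on $n$ and is absolutely continuous with respect to $\rho$. Hence $(X_n(0)/n,L_n(0),(R^n_k)_{k\geq0})$ converges in distribution to the corresponding data of the billiard.

The number of steps in the first $t$ units of time of the $k$-th flight is $\Pi_k^n(nR_k^nt)$, where $\Pi^n_k$ is a standard Poisson process. The functions $t\mapsto\Pi^n_k(nt)/n$ converge to the identity, locally uniformly in probability. By the Skorokhod representation theorem, we may assume that these functions, the above data and the time spent in the layers all converge a.s.

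By Proposition \ref{prop:stat} with $\nu_0=\nu_1=\rho/\sqrt{2\pi}$, the billiard makes finitely many flights before $T$. All of them have positive speed. By induction on $k$, the starting and ending times of the $k$-th flight, truncated at $T$, converge. On the flights, $X_n/n$ converges uniformly and the constant values of $L_n$ converge. Between them, $X_n/n$ is within $N_n^\pm/n$ of an endpoint. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The measure \eqref{pi} equals $\pi_*$ if and only if $\nu_0=\nu_1=\rho/\sqrt{2\pi}$. Apply Proposition \ref{prop:stat}.

(ii) Let $R_0=r,R_1,\dots$ be the successive speeds. By monotonicity, $R_k$ is stochastically smaller than it would be if $R_0$ had the distribution $\rho(\,\cdot\mid(r,\infty))\le e^{r^2/2}\rho$. Hence $\P(R_k>s)\le e^{(r^2-s^2)/2}$ for all $k$ and $s$. By Fatou's lemma, $\liminf R_k<\infty$ a.s. So $\sum1/R_k=\infty$, and the billiard exists for all times.

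If $r$ is a common barrier then both laws preserve the restriction of $\rho$ to $(0,r)$. Proposition \ref{prop:stat} gives a second stationary distribution.

Suppose that there is no common barrier. Let $P=K^+K^-$, $f=\bone_{(0,s]}$ and $f_n=n^{-1}\sum_{k<n}P^kf$. The functions $f_n$ are non-increasing. By the mean ergodic theorem, they converge in $L^2(\rho)$ to a non-increasing function $g$ with $Pg=g$. We have
\[
\iint(g(r)-g(r'))^2\mu_P(dr,dr')=2\|g\|^2-2\langle g,Pg\rangle=0 .
\]
If $g$ is not constant, a set of the form $\{g>c\}$ therefore gives an interval $J=(0,r)$, $0<r<\infty$, with $P\bone_J=\bone_J$ a.e. The function $w=K^-\bone_J$ is non-increasing, takes values in $[0,1]$, and satisfies
\[
\int w^2d\rho\ge\|K^+w\|^2=\rho(J)=\int w\,d\rho .
\]
So $w$ is an indicator, and $w=\bone_J$ a.e. Then $K^-\bone_J=K^+\bone_J=\bone_J$ a.e., and $r$ is a common barrier, a contradiction.

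Thus $g$ is the constant $\rho((0,s])$. The $f_n$ are monotone, so they converge to it at every point. Let $\nu_0$ correspond to a stationary distribution. Then $\int f_n\,d\nu_0=\nu_0((0,s])<\infty$, so $\nu_0$ is finite by Fatou's lemma. Bounded convergence gives $\nu_0((0,s])=\nu_0((0,\infty))\rho((0,s])$ for every $s$. Hence $\nu_0=\nu_1$ is a multiple of $\rho$, and the stationary distribution is $\pi_*$. The last claim of (ii) is Lemma \ref{lem:compact} (i).

(iv) Combine Proposition \ref{prop:TP}, Lemma \ref{lem:compact} (ii) and Proposition \ref{prop:conv}.

(iii) The distribution of the billiard started from $\pi_*$ determines $K^\pm$ up to null sets, through the first reflection. So the condition in (a) is necessary by (iv). The condition in (b) is necessary by the same argument and Proposition \ref{prop:layer}, since limits of reciprocal laws are reciprocal.

For sufficiency it is enough to express each of $K^\pm$ as a limit of laws of layers of the required type. Indeed, we can repeat the terms of a sequence of layers until $N_n=o(n)$, and apply Proposition \ref{prop:conv}. Cases (a) and (b) now follow from Propositions \ref{prop:factor} and \ref{prop:build}.

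For (c), let $K$ be balanced. We have $E_mKE_m\to K$, and $E_mKE_m$ is given by a doubly stochastic $m\times m$ matrix. By Birkhoff's theorem, this matrix is a limit of doubly stochastic matrices $M$ with rational entries. Let $d$ be a common denominator of the entries of $M$, and divide each cell into $d$ equal subcells. Some permutation of the subcells sends exactly $dM_{ab}$ subcells of $C_a$ into $C_b$, for all $a,b$. The flip of the union of two adjacent subcells transposes them, so this permutation is induced by a product $F$ of flips. Then $M$ acts as $E_mFE_m$, and Proposition \ref{prop:build} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
(i)--(ii) Suppose that the measures \eqref{kappa} of linear layers $\Lambda_n$ converge to $\kappa$. By Proposition \ref{prop:TP} and Lemma \ref{lem:compact}, the sequence $K_{\Lambda_n}$ is relatively compact. Its limit points are totally positive and reciprocal. They all satisfy \eqref{laplace}, by Proposition \ref{prop:linear}, Lemma \ref{lem:kappa} (i) and the bound $0\le\varphi_p\le1$. The Laplace transform determines $\mu_K$, so there is only one limit point, $K_\kappa$.

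By Lemma \ref{lem:kappa} (ii), every $\kappa$ is obtained in this way, and every sequence of linear layers has a subsequence of this kind. Together with Proposition \ref{prop:conv}, this proves (i) and (ii).

(iii) Take $\Lambda_n$ as above. For $h$ outside a null set, their functions \eqref{phi} converge to $\varphi_p(h)$ for all rational $p$. These functions are Laplace transforms in $p$ and are non-increasing in $h$. Moreover, $\varphi_p(h)\ge e^{-ph}/(1+p)$. By the continuity theorem, there are random variables $\tau_h\geq0$ with $\E e^{-p\tau_h}=\varphi_p(h)$ for rational $p$, and $\E\tau_h$ is non-decreasing in $h$. By \eqref{laplace}, the pair of energies $(r^2/2,s^2/2)$ under $\mu_{K_\kappa}$ is a mixture, with density $e^{-h}$, of pairs of independent copies of $\tau_h$. Each of the two energies is exponential with mean one.

Suppose that $\sqrt{2a}$ is a barrier. Then for a.e.\ $h$, either $\tau_h<a$ a.s.\ or $\tau_h>a$ a.s. The second case occurs on a half-line, because $\E\tau_h$ is monotone. This half-line has weight $e^{-a}$, so it is $(a,\infty)$. Therefore
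\[
\int_a^\infty e^{-h}\varphi_1(h)\,dh=\int_a^\infty e^{-2t}dt=\tfrac12e^{-2a}.
\]
By \eqref{phi}, the left hand side equals $\frac12\exp(-\int_0^a(2-y_1(t))\,dt)$. So $y_1=0$ a.e.\ on $(0,a)$. By \eqref{riccati}, $\kappa$ is infinite on every non-empty open subinterval of $(0,a)$.

Conversely, if $\kappa$ has this property then $y_p=0$ on $(0,a)$ for every $p$, and $\tau_h=h$ for a.e.\ $h<a$. Both energies are then below $a$ with probability at least $1-e^{-a}$, which is the probability that the first one is. Hence $\sqrt{2a}$ is a barrier.
\end{proof}

\end{document}
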